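# Sharp conditions for adaptive stratification

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies stratified sampling along a few directions of a large dimensional space, when the number of strata grows with the number of draws. Etoré, Fort, Jourdain and Moulines computed the limiting variance of this method under three integrability assumptions. We replace these by a necessary and sufficient condition, characterize the allocations for which their formula holds on a given Lebesgue space, and compute the limit when strata and draws are comparable in number. We then ask whether the variance given by the best directions and the best allocation can be reached without knowing the integrand. For Gaussian inputs, it can under any prescribed moment condition stronger than square integrability, and it cannot under square integrability alone. Finally, for a fixed number of strata, globally near-optimal directions are found with a number of evaluations linear in the dimension.

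## 1 Introduction

Many quantities in statistics and finance, such as prices of path-dependent options, take the form $\mathbb E[\phi(Y)]$ with $Y$ a Gaussian vector of large dimension $d$. A grid of strata in all coordinates is then out of reach, and one stratifies only a projection $\mu^TY$ on $m<d$ directions (Glasserman et al. 1999). The user must choose the directions, the strata and the allocation of the $M$ draws.

Etoré, Fort, Jourdain and Moulines (2011), hereafter EFJM, found the limit of the normalized variance when the numbers of draws and of strata both go to infinity. For the best allocation it equals $\big(\mathbb E\sqrt{\operatorname{Var}[\phi(Y)\mid\mu^TY]}\big)^2$. They proposed a gradient algorithm to optimize $\mu$, and left its convergence aside. Later guarantees concern the allocation and the partition for a given stratification variable (Carpentier and Munos 2012, 2013), or the stability of the criterion under proportional allocation (Arandjelović and Cheridito 2026). The last authors also show that their criterion can have spurious local optima.

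Our first purpose is to determine exactly when the formula of EFJM holds. Our second is to decide when its minimum over directions and allocations can be attained adaptively. One would like a procedure that attains it for every square-integrable $\phi$, as is possible for finitely many fixed strata (Etoré and Jourdain 2010). We show that no such procedure exists, and that any strengthening of the moment condition, fixed in advance, removes the obstruction. Our positive results concern a two-step algorithm; we make no claim about the convergence of the gradient algorithm.

Section 2 fixes the notation. Section 3 gives the sharp forms of the limit theorems. Section 4 treats adaptive procedures and their cost in large dimension. All proofs are in Section 5.

## 2 The stratified estimator

Let $Y$ be a random vector in $\mathbb R^d$ and $\phi$ a Borel function with $\mathbb E[\phi^2(Y)]<\infty$. Let $\mathcal M$ be the set of $d\times m$ matrices with orthonormal columns, $m<d$. For $\mu\in\mathcal M$ put $X=\mu^TY$ and
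$$\psi(X)=\mathbb E[\phi(Y)\mid X],\qquad \zeta(X)=\mathbb E[\phi^2(Y)\mid X],\qquad s=\sqrt{\zeta-\psi^2}.$$
Inside expectations, functions on $\mathbb R^m$ are evaluated at $X$.

Given finitely many strata $S_i\subset\mathbb R^m$, let $p_i=\mathbb P(X\in S_i)$ and $\sigma_i^2=\operatorname{Var}[\phi(Y)\mid X\in S_i]$, with $\sigma_i=0$ if $p_i=0$. Draw independently $M_i$ points $Y_{i,j}$ from the law of $Y$ given $X\in S_i$. The stratified estimator and its variance are
$$\sum_{i:M_i>0}\frac{p_i}{M_i}\sum_{j=1}^{M_i}\phi(Y_{i,j}),\qquad\qquad \sum_{i:M_i>0}\frac{p_i^2\sigma_i^2}{M_i}.\tag{1}$$

As in EFJM, the strata are defined by a product $g=g_1\otimes\dots\otimes g_m$ of probability densities on $\mathbb R$, with distribution functions $G_k$:
$$S_i=\prod_{k=1}^m\Big(G_k^{-1}\Big(\frac{i_k-1}{I}\Big),\,G_k^{-1}\Big(\frac{i_k}{I}\Big)\Big],\qquad i\in\{1,\dots,I\}^m.\tag{2}$$
There are $K=I^m$ strata, ordered lexicographically. A probability vector $(q_i)$ is turned into numbers of draws by
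$$M_i=\Big\lfloor M\sum_{j\le i}q_j\Big\rfloor-\Big\lfloor M\sum_{j<i}q_j\Big\rfloor,\tag{3}$$
so that $|M_i-Mq_i|<1$. We write $\varsigma^2_{I,M}$ for the resulting variance (1).

Rule (3) may leave a stratum empty, and the estimator is then biased. The *unbiased rule* of Etoré and Jourdain (2010) gives one draw to each stratum and applies (3) to the other $M-K$ draws.

## 3 Asymptotic analysis of the variance

Let $\lambda$ be the Lebesgue measure, and take $q_i=\int_{S_i}\chi\,d\lambda$ for a probability density $\chi$. We only assume that all the mass of $X$ is stratified and sampled.

**H.** $X$ has a density $f$, and $\{f>0\}\subset\{\chi>0\}\subset\{g>0\}$ up to null sets.

Set
$$w=f/\chi,\qquad \varsigma_\infty^2=\mathbb E[ws^2]=\int f^2s^2/\chi\;d\lambda .$$
Let $w_I$ and $s_I$ be the functions equal to $p_i/q_i$ and $\sigma_i$ on $S_i$. Call a sequence $(I_M)$ *admissible* if $I_M\to\infty$ and $I_M^m/M\to0$.

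Proposition 1 of EFJM rests on three assumptions, the first two of which imply H.

- **A1.** $\int\chi^2/g\,d\lambda<\infty$, and $\chi\ge\delta g$ a.e. for some $\delta>0$.
- **A2.** $\int h^2/g\,d\lambda<\infty$ for $h\in\{f,\psi f,\zeta f\}$.
- **A3.** $\int f^4s^4/(\chi^2g)\,d\lambda<\infty$.

It gives statement (a) below. It also gives the joint limit along an admissible sequence if, in addition, $w$ is bounded or $I_M^{2m}/M\to0$.

**Theorem 1.** *Assume H, and consider the statements*

(a) $\lim_{I\to\infty}\lim_{M\to\infty}M\varsigma^2_{I,M}=\varsigma_\infty^2$;

(b) $\lim_{M\to\infty}M\varsigma^2_{I_M,M}=\varsigma^2_\infty$ *for every admissible sequence;*

(c) *the variables $w_I(X)s_I^2(X)$, $I\ge1$, are uniformly integrable.*

*If $\varsigma_\infty^2=\infty$, then (a) and (b) hold. If $\varsigma_\infty^2<\infty$, the three statements are equivalent. Moreover $\varsigma^2_\infty<\infty$ and (c) hold as soon as*
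$$w\in L^b(\chi\lambda)\quad\text{and}\quad w\zeta\in L^{b'}(\chi\lambda)\tag{4}$$
*for some conjugate exponents $b,b'\in[1,\infty]$.*

For $b=2$, condition (4) reads $\int f^2(1+\zeta^2)/\chi\,d\lambda<\infty$, which follows from A2 and $\chi\ge\delta g$. Thus A3, the integrability condition in A1 and both side conditions for the joint limit can be dropped. The next result identifies the allocations that work for all integrands with a given moment.

**Theorem 2.** *Assume H. Let $a\in[2,\infty]$, and let $r=a/(a-2)\in[1,\infty]$ be the exponent conjugate to $a/2$.*

(i) *If $w(X)\in L^r$, then $\varsigma_\infty^2<\infty$ and (a)–(c) hold whenever $\phi(Y)\in L^a$.*

(ii) *If $w(X)\notin L^r$, then for every admissible sequence there is a function $\phi$ of $\mu^Ty$ alone, with $\phi(Y)\in L^a$, such that $\limsup_M M\varsigma^2_{I_M,M}=\infty$ although $\varsigma_\infty^2=0$.*

In particular, the formula holds for every square-integrable $\phi$ if and only if $f/\chi$ is essentially bounded. Theorems 1 and 2 are also valid for the unbiased rule.

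*Remark 1.* Proportional allocation, $\chi=f$, is treated by Glasserman et al. (1999, Lemma 4.1) for $m=1$, and by Arandjelović and Cheridito (2026) for nested partitions. For another example, let $m=1$, let $f=g$ be standard normal, and let $\chi$ be centered normal with variance $\varrho^2$. Assumption A1 requires $1\le\varrho^2<2$. By Theorem 2, the formula holds on all of $L^2$ exactly when $\varrho^2\ge1$, and on all of $L^a$, $2<a<\infty$, exactly when $\varrho^2>a/(2a-2)$.

Outside the admissible range, rounding is visible in the limit. Define
$$\kappa(z)=z^2\quad(0\le z<1),\qquad \kappa(j+u)=1+\frac{u(1-u)}{j(j+1)}\quad(j=1,2,\dots;\ 0\le u<1).$$

**Theorem 3.** *Assume H, $\varsigma^2_\infty<\infty$ and (c), and use rule (3). Let $I_M^m/M\to c\in(0,\infty)$ and put $z=\chi/(cg)$. If $\chi=g$, or if $z(X)$ is almost surely not an integer, then*
$$\lim_{M\to\infty}M\varsigma^2_{I_M,M}=\mathbb E\big[ws^2\kappa(z)\big].$$
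*If $I_M^m/M\to\infty$, the limit is $0$.*

The condition on $z$ excludes at most countably many values of $c$. The limit now depends on $g$, so the range $I_M^m=o(M)$ in Theorem 1 cannot be enlarged. Where $z\ge1$, rounding costs a factor of at most $9/8$. The values $\kappa<1$ are not a gain, since they come from empty strata.

We turn to the optimal allocation. Put
$$V_I(\mu)=\sum_ip_i\sigma_i=\mathbb E[s_I],\qquad V_\infty(\mu)=\mathbb E[s]\le V_I(\mu).$$
When $V_\infty(\mu)>0$, let $q_i^\star=p_i\sigma_i/V_I(\mu)$ and $\chi^\star=fs/V_\infty(\mu)$.

**Proposition 4.** *Assume that $X$ has a density $f$ vanishing a.e. on $\{g=0\}$. Then $V_I(\mu)\to V_\infty(\mu)$. If $V_\infty(\mu)>0$, then $\sum_i|q_i^\star-\int_{S_i}\chi^\star d\lambda|\to0$, and rule (3) applied to $(q_i^\star)$ gives*
$$\big|M\varsigma^2_{I,M}-V_I(\mu)^2\big|\le 2V_I(\mu)^2\,K/M .$$

This removes A2 from Proposition 2 of EFJM. The first assertion is essentially Proposition 1 of Carpentier and Munos (2012).

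*Remark 2.* The density $\chi^\star$ is less safe than the vector $(q_i^\star)$. Suppose that $s$ is positive but not bounded away from zero, so that $f/\chi^\star$ is unbounded. Adding a function of $\mu^Ty$ to $\phi$ changes neither $s$ nor $\chi^\star$. By Theorem 2, it can nevertheless make the normalized variance under $\chi^\star$ unbounded.

## 4 Adaptive stratification

From now on $Y$ is standard Gaussian, with law $P$. In (2) we take for $g$ the standard Gaussian density, so that $p_i=1/K$. The function $V_\infty$ is continuous on $\mathcal M$ (Lemma 2), and the target variance is $V_\star^2$, where
$$V_\star=\min_{\mu\in\mathcal M}V_\infty(\mu).$$

### 4.1 When the optimal variance can be reached

For each budget $M$, a *scheme* evaluates $\phi$ at $M$ points. Each point is a measurable function of a random seed and of the values already observed. Some of the evaluations are grouped into *stages*. At the start of stage $t$, the scheme uses the past to choose a matrix $\mu_t\in\mathcal M$, a finite Borel partition of $\mathbb R^m$ into sets of positive probability, and integers $M_{t,i}\ge1$. It then draws the corresponding stratified sample, of size $n_t=\sum_iM_{t,i}$. The other evaluations are *auxiliary* and are not restricted in any way. The algorithm of EFJM has this form as long as no stratum is left empty.

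Let $v_t$ be the variance (1) of stage $t$. The best weighting of the stages corresponds to the variance per draw
$$\Lambda_M=M\Big(\sum_t1/v_t\Big)^{-1}.$$
The Cauchy–Schwarz inequality gives $n_tv_t\ge V_\infty(\mu_t)^2$, so $\Lambda_M\ge V_\star^2$. We call the scheme *efficient at* $\phi$ if $\Lambda_M\to V_\star^2$ in probability.

This is a weak requirement. Let $\mathcal E_M$ be a convex combination of the stage estimators, with each weight $\omega_t$ chosen before its stage. Then $M\operatorname{Var}\mathcal E_M=M\,\mathbb E\sum_t\omega_t^2v_t\ge\mathbb E\Lambda_M$. Hence $M\operatorname{Var}\mathcal E_M\to V_\star^2$ implies efficiency.

**Theorem 5.**

(i) *Let $\ell:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There are a scheme and an unbiased estimator $\mathcal E_M$, depending only on $\ell,d,m$, with the following property. Whenever $\mathbb E[\phi^2(Y)\ell(|\phi(Y)|)]<\infty$, the scheme is efficient at $\phi$ and*
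$$M\operatorname{Var}\mathcal E_M\to V_\star^2,\qquad \sqrt M\,\big(\mathcal E_M-\mathbb E[\phi(Y)]\big)\Rightarrow N(0,V_\star^2).$$
*It also returns $\hat V$ and $\hat\mu$ such that $\hat V\to V_\star$ and $V_\infty(\hat\mu)\to V_\star$ in probability.*

(ii) *Consider any scheme and any estimator $\mathcal E_M$, biased or not, computed from its seed and its evaluations. Suppose that for every $\phi\in C_c^\infty(\mathbb R^d)$ the scheme is efficient and $\sqrt M(\mathcal E_M-\mathbb E[\phi(Y)])$ is tight. Then there is a set of $C^\infty$ functions $\phi$, dense in $L^2(P)$, for each of which*
$$\sqrt M\,\big(\mathcal E_M-\mathbb E[\phi(Y)]\big)\to-\infty\quad\text{in probability along a subsequence.}$$

So, for nondecreasing $\ell\ge1$, an efficient scheme with a $\sqrt M$-consistent estimator exists on the class $\{\mathbb E[\phi^2\ell(|\phi|)]<\infty\}$ if and only if $\ell$ is unbounded. The choice $\ell(x)=\log(e+x)$ covers all the spaces $L^a$, $a>2$, at once.

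*Remark 3.* For finitely many fixed strata, Etoré and Jourdain (2010, Theorem 2.1) obtain the optimal central limit theorem under a second moment only. Part (ii) shows that this does not extend to the optimum over directions and refining strata. An efficient scheme must neglect the regions where $\phi$ seems to vanish, and a bump of small $L^2$ norm can be hidden there. Hiding mass in a rare event is a classical device (Bahadur and Savage 1956). Here it is combined with a gliding hump construction to produce a single integrand.

### 4.2 The algorithm

The parameters are $I$, a pilot size $n$, a truncation level $T>0$ and a floor $\epsilon>0$. Put
$$\phi_T=(\phi\wedge T)\vee(-T),\qquad h_l=(\phi_T/T)^l\quad(l=1,2),\qquad F(x,y)=\sqrt{\big((y\wedge1)-x^2\big)_+}.$$

1. **Candidates.** Choose a set $\mathcal C\subset\mathcal M$ of at most $J$ matrices, possibly at random, using $n_0\ge0$ evaluations of $\phi$.
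2. **Pilot.** Draw fresh independent points $Y_1,\dots,Y_n$ from $P$. For $\mu\in\mathcal C$, compute
$$\hat\nu_{i,l}(\mu)=\frac1n\sum_{j=1}^nh_l(Y_j)\mathbf 1_{S_i}(\mu^TY_j),\qquad \hat\sigma_i(\mu)=T\,F\big(K\hat\nu_{i,1}(\mu),K\hat\nu_{i,2}(\mu)\big).$$
3. **Directions.** Let $\hat\mu$ minimize $K^{-1}\sum_i\hat\sigma_i(\mu)$ over $\mathcal C$, and let $\hat V$ be the minimum.
4. **Estimation.** Allocate the remaining $M-n_0-n$ draws by the unbiased rule, with $q_i\propto\hat\sigma_i(\hat\mu)+\epsilon$. Return the stratified estimator $\mathcal E_M$ of the untruncated $\phi$ along $\hat\mu$.

The floor plays the role of the defensive mixture of Hesterberg (1995). Write $\tilde V_I\le V_I$ for the criterion of $\phi_T$, and $\tau^2=\mathbb E[(\phi-\phi_T)^2(Y)]$.

**Proposition 6.** *Let $M'=M-n_0-n-K\ge1$. For every $\phi\in L^2(P)$, the estimator $\mathcal E_M$ is unbiased and*
$$\sqrt{M'\operatorname{Var}\mathcal E_M}\le\Big\|\min_{\mu\in\mathcal C}\tilde V_I(\mu)\Big\|_2+\epsilon+\frac1\epsilon\Big(\tau^2+7KT^2\sqrt{\frac{\log(4eKJ)}n}\Big).\tag{5}$$

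For Theorem 5(i) we take for $\mathcal C$ a deterministic $1/M$-net of $\mathcal M$ with $\log J=O(\log M)$, and
$$T=M^{1/20},\qquad I=\lfloor M^{1/(20m)}\rfloor,\qquad n=\lceil\sqrt M\,\rceil,\qquad\epsilon=\max\big(1/\ell(T),M^{-1/20}\big).\tag{6}$$
If instead $\epsilon$ is kept fixed, (5) and Lemma 2 give $\limsup\sqrt{M\operatorname{Var}\mathcal E_M}\le V_\star+\epsilon$ for every $\phi\in L^2(P)$. By Theorem 5(ii), a single procedure cannot achieve this with $\epsilon=0$.

### 4.3 Large dimensions

A net of $\mathcal M$ has a size exponential in $d$. For a fixed number of strata, it can be replaced by a set whose size does not depend on $d$.

**Theorem 7.** *Fix $m$, $I$, $\delta>0$, and $\ell$ as in Theorem 5(i). There is a constant $C=C(m,I,\delta,\ell)$ such that, in every dimension $d>m$, the algorithm can be run with $|\mathcal C|\le C$ and $n_0+n+K\le Cd$, and then*
$$\sqrt{(M-Cd)\operatorname{Var}\mathcal E_M}\le\min_{\mu\in\mathcal M}V_I(\mu)+\delta$$
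*for all $M>Cd$ and all $\phi$ with $\mathbb E[\phi^2(Y)\ell(|\phi(Y)|)]\le1$. Steps 1–3 require one diagonalization of a symmetric $d\times d$ matrix and at most $Cd^3$ further operations.*

Thus the criterion of EFJM is minimized globally, up to $\delta$, with no smoothness assumption on $\phi$. The constant is large, and we have not tried to make it practical. The candidates come from the leading eigenvectors of the gradient outer product of a smoothed integrand. This idea is due to De et al. (2021) and Diakonikolas et al. (2024), who use it to test and learn low-dimensional functions. We apply it to the first two moments within each stratum.

*Remark 4.* A number of evaluations linear in $d$ is necessary for finding the directions. Take $\phi(y)=\langle u,y\rangle$ with $u$ uniform on the unit sphere, and let $\hat\mu$ be chosen after $n$ evaluations. Treat the columns of $\hat\mu$ as $m$ further queries, and orthonormalize the queries. Given the past answers, the unexplored component of $u$ is isotropic, so by induction each answer has mean square $1/d$. Hence $\mathbb E|\hat\mu^Tu|^2\le(n+m)/d$ and
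$$\mathbb E\,V_I(\hat\mu)\ge\mathbb E\sqrt{1-|\hat\mu^Tu|^2}\ge1-(n+m)/d .$$
On the other hand, $\min_\mu V_I(\mu)\to0$ as $I\to\infty$, uniformly in $d$ and $u$.

## 5 Proofs

### 5.1 Proofs of Section 3

Let $\mathcal F_I$ be the $\sigma$-field generated by the events $\{X\in S_i\}$, and put $G(x)=(G_1(x_1),\dots,G_m(x_m))$.

**Lemma 1.** *Let $\pi\ll g\lambda$ be a probability measure, $1\le b<\infty$ and $h\in L^b(\pi)$. The function equal on each $S_i$ to the $\pi$-average of $h$ over $S_i$ converges to $h$ in $L^b(\pi)$ as $I\to\infty$.*

*Proof.* The coordinatewise quantile map inverts $G$ at $g\lambda$-almost every point. So $h=\tilde h\circ G$ $\pi$-a.e. for a Borel function $\tilde h$ on $[0,1]^m$. The map $G$ sends each stratum into a cube of side $1/I$, so the claim is clear when $\tilde h$ is continuous. Continuous functions are dense in $L^b(\pi\circ G^{-1})$, and averaging is a contraction. ∎

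With $\pi=f\lambda$, the lemma shows that $s_I^2=\mathbb E[\zeta\mid\mathcal F_I]-\mathbb E[\psi\mid\mathcal F_I]^2$ tends to $s^2$ in $L^1$. The function $w_I$ is the average of $w$ for $\pi=\chi\lambda$, and $f\lambda\ll\chi\lambda$. Therefore
$$s_I(X)\to s(X)\ \text{ in }L^2,\qquad w_I(X)\to w(X)\ \text{ in probability}.\tag{7}$$

Put $Z_I=w_I(X)s_I^2(X)$ and $Z=w(X)s^2(X)$. On $S_i$, let $\gamma_M$ equal $Mq_i/M_i$ if $M_i>0$, and $0$ otherwise. Then
$$M\varsigma^2_{I,M}=\mathbb E[\gamma_MZ_I],\qquad0\le\gamma_M\le2.\tag{8}$$
Along an admissible sequence, the strata with $Mq_i\le A$ have $\chi\lambda$-measure at most $AK/M\to0$, for each fixed $A$. Their probability therefore tends to zero, and
$$\gamma_M(X)\to1\quad\text{in probability}.\tag{9}$$
For the unbiased rule we have $(M-K)q_i<M_i<Mq_i+2$. So (8) and (9) still hold once $M\ge2K$, and the next two proofs apply to it unchanged.

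**Proof of Theorem 1.** For fixed $I$, H gives $q_i>0$ whenever $p_i>0$, so $M\varsigma^2_{I,M}\to\mathbb E[Z_I]$ as $M\to\infty$. By (7), $Z_I\to Z$ in probability. If $\mathbb E[Z]=\infty$, Fatou's lemma with (8) and (9) gives (a) and (b).

Let $\mathbb E[Z]<\infty$. By the theorems of Scheffé and Vitali, both (a) and (c) are equivalent to $Z_I\to Z$ in $L^1$. This convergence implies (b), because
$$\big|\mathbb E[\gamma_MZ_I]-\mathbb E[Z]\big|\le2\,\mathbb E|Z_I-Z|+\mathbb E\big[|\gamma_M-1|Z\big].$$
Conversely, choose increasing integers $N_I\ge I^{m+1}$ such that $|M\varsigma^2_{I,M}-\mathbb E[Z_I]|\le1/I$ for $M\ge N_I$. The sequence defined by $I_M=I$ for $N_I\le M<N_{I+1}$ is admissible, and (b) for this sequence gives (a).

For the last assertion, note that
$$Z_I\le\mathbb E[w_I\zeta\mid\mathcal F_I].\tag{10}$$
Conditional expectations of a uniformly integrable family are uniformly integrable. So it suffices to prove that $(w_I\zeta)$ is uniformly integrable; Fatou's lemma then also gives $\varsigma_\infty^2<\infty$. If $b=\infty$, then $w_I\zeta\le\|w\|_\infty\zeta$. If $b<\infty$, Hölder's inequality shows that $\mathbb E[w\zeta]<\infty$, and with Lemma 1 that
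$$\mathbb E\big[|w_I-w|\zeta\big]\le\|w_I-w\|_{L^b(\chi\lambda)}\,\|w\zeta\|_{L^{b'}(\chi\lambda)}\to0.\qquad∎$$

**Proof of Theorem 2.** (i) The case $a=2$ is (4) with $b=\infty$, so let $r<\infty$. The Cauchy–Schwarz inequality gives $p_i^2\le q_i\int_{S_i}wf\,d\lambda$, that is, $w_I\le\mathbb E[w\mid\mathcal F_I]$. The right-hand side converges in $L^r$ by Lemma 1, and $\zeta(X)\in L^{a/2}$. Hence $(w_I\zeta)$ is uniformly integrable, and we conclude by (10).

(ii) For $\phi(y)=\psi(\mu^Ty)$, the map $\psi\mapsto(M\varsigma^2_{I_M,M})^{1/2}$ is a continuous seminorm on $L^a(f\lambda)$. Suppose that these seminorms are bounded in $M$ for every $\psi$. By the uniform boundedness principle, $M\varsigma^2_{I_M,M}\le B\|\psi\|_a^2$ for a constant $B$.

Let $u\ge0$ be constant on the strata. Split each stratum into two parts of equal probability, and take $\psi=\sqrt u$ on one and $\psi=-\sqrt u$ on the other. Then $s_{I_M}^2=u$, and (8) gives $\mathbb E[\gamma_Mw_{I_M}u]\le B\|u\|_{a/2}$. By duality, $\|\gamma_Mw_{I_M}\|_r\le B$. Now (7), (9) and Fatou's lemma give $\|w(X)\|_r\le B$, a contradiction. ∎

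**Proof of Theorem 3.** Write $I=I_M$. Let $z_M=Mq_i$ and $e_M=M_i-Mq_i$ on $S_i$. The number $Kq_i$ is the $g\lambda$-average of $\chi/g$ over $S_i$, so Lemma 1 gives $z_M(X)\to z(X)$ in probability. If $K/M\to\infty$, it gives $z_M(X)\to0$ instead, and the last assertion follows from (8) and $\gamma_M\le z_M\wedge2$.

Let $\theta$ be the piecewise affine function with nodes at the integers, $\theta(0)=0$ and $\theta(j)=1/j$. Let $\theta'$ be its right derivative. Then $\kappa(z)=z\theta(z)$ is bounded and continuous, and $|z\theta'(z)|\le1$. Since $M_i\in\{\lfloor z_M\rfloor,\lfloor z_M\rfloor+1\}$,
$$\gamma_M=z_M\theta(M_i)=\kappa(z_M)+e_M\,z_M\theta'(z_M).$$
As $Z_I\to Z$ in $L^1$, it remains to show that $\mathbb E[e_Mz_M\theta'(z_M)Z]\to0$. If $\chi=g$, the factor $z_M\theta'(z_M)$ is a bounded sequence of constants. Otherwise it converges boundedly in probability to $z\theta'(z)$. In both cases it suffices to prove that
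$$\int e_M\,h\,g\,d\lambda\to0\qquad\text{for every }h\in L^1(g\lambda).$$

Since $|e_M|\le1$, by density we may take for $h$ the indicator of $\{G\in Q\}$, with $Q$ a box in $[0,1]^m$. Up to a set of $g\lambda$-measure $O(1/I)$, this set is a union of at most $I^{m-1}$ runs of consecutive strata. Along a run, the errors in (3) telescope to a number of modulus less than $1$. Each run therefore contributes at most $I^{-m}$, and the integral is $O(1/I)$. ∎

**Proof of Proposition 4.** The first limit in (7) does not involve $\chi$. It gives $V_I\to V_\infty$, and
$$\sum_i\Big|q_i^\star-\int_{S_i}\chi^\star d\lambda\Big|\le\mathbb E\Big|\frac{s_I}{V_I}-\frac s{V_\infty}\Big|\to0 .$$
Next, $M\varsigma^2_{I,M}=V_I^2\sum_{M_i>0}M(q_i^\star)^2/M_i$. If $M_i>0$, then $|M(q_i^\star)^2/M_i-q_i^\star|\le q_i^\star/M_i\le2/M$. If $M_i=0$, then $q_i^\star\le1/M$. Summing over the $K$ strata gives the bound. ∎

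### 5.2 Proofs of Section 4

**Lemma 2.** *For $\phi\in L^2(P)$, the function $V_\infty$ is continuous on $\mathcal M$, and $V_I\to V_\infty$ uniformly on $\mathcal M$.*

*Proof.* Fix $\mu_0$. For $I\le\infty$, the map $\phi\mapsto V_I(\phi;\mu_0)$ is a seminorm bounded by the norm of $L^2(P)$. These seminorms converge pointwise by Proposition 4, hence uniformly on compact subsets of $L^2(P)$.

For an orthogonal matrix $O$ we have $V_I(\phi;O\mu_0)=V_I(\phi\circ O;\mu_0)$. The map $O\mapsto\phi\circ O$ is continuous into $L^2(P)$, by density of $C_c(\mathbb R^d)$, so its range is compact. Both claims follow, because $O\mapsto O\mu_0$ is a continuous surjection from the compact orthogonal group onto $\mathcal M$. ∎

Let $\nu_{i,l}(\mu)=\mathbb E[h_l(Y)\mathbf 1_{S_i}(\mu^TY)]$. The standard deviation of $\phi_T$ in stratum $i$ is $\tilde\sigma_i=TF(K\nu_{i,1},K\nu_{i,2})\le\sigma_i$. Clipping $x$ to $[-1,1]$ leaves $F(x,y)$ unchanged, so $|F^2(x,y)-F^2(x',y')|\le2|x-x'|+|y-y'|$. Consequently,
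$$\text{changing }\nu_{i,1},\nu_{i,2}\text{ by at most }D\text{ changes }TF(K\nu_{i,1},K\nu_{i,2})\text{ by at most }T\sqrt{3KD}.\tag{11}$$

**Proof of Proposition 6.** Let $D$ and $\Delta$ be the maxima of $|\hat\nu_{i,l}-\nu_{i,l}|$ and of $|\hat\sigma_i-\tilde\sigma_i|$ over all indices and all $\mu\in\mathcal C$. Conditionally on $\mathcal C$, Hoeffding's inequality gives $\mathbb P(D>x)\le4KJe^{-nx^2/2}$. Integrating, $\mathbb E[D^2]\le2\log(4eKJ)/n$. By (11),
$$\|\Delta^2\|_2\le3\sqrt2\,KT^2\sqrt{\log(4eKJ)/n}.\tag{12}$$

Condition on Steps 1–3 and evaluate everything at $\hat\mu$. The estimator is conditionally unbiased; let $v$ be its conditional variance. We have
$$M_i\ge M'q_i=\frac{M'(\hat\sigma_i+\epsilon)}{K(\hat V+\epsilon)},\qquad\text{so}\qquad M'v\le(\hat V+\epsilon)\,\frac1K\sum_i\frac{\sigma_i^2}{\hat\sigma_i+\epsilon}.\tag{13}$$
Let $\tau_i^2$ be the conditional mean of $(\phi-\phi_T)^2$ in stratum $i$. Then $K^{-1}\sum_i\tau_i^2=\tau^2$ and $\sigma_i\le\hat\sigma_i+\Delta+\tau_i$. The inequality $(x+y)^2/(x+\epsilon)\le x+y^2/\epsilon$, valid for $x,y\ge0$, yields
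$$M'v\le(\hat V+\epsilon)\big(\hat V+2(\Delta^2+\tau^2)/\epsilon\big).$$
Also $\hat V\le\min_{\mathcal C}\tilde V_I+\Delta$ and $\Delta\le\epsilon/2+\Delta^2/(2\epsilon)$. Bounding the geometric mean by the arithmetic mean,
$$\sqrt{M'v}\le\min_{\mathcal C}\tilde V_I+\epsilon+\frac{\tau^2+\frac32\Delta^2}{\epsilon}.$$
Take $L^2$ norms, and use (12) and $\operatorname{Var}\mathcal E_M=\mathbb E[v]$. ∎

**Proof of Theorem 5(i).** Use the parameters (6), and plain Monte Carlo for the finitely many $M$ with $M'<1$. Then $M'/M\to1$ and $\epsilon\to0$. Moreover
$$\tau^2/\epsilon\le\ell(T)\tau^2\le\mathbb E\big[\phi^2\ell(|\phi|)\mathbf 1_{\{|\phi|>T\}}\big]\to0 .$$
The last term in (5) is $O(M^{-1/20}\sqrt{\log M})$, and $\min_{\mathcal C}V_I\to V_\star$ by Lemma 2. Thus $\limsup M\operatorname{Var}\mathcal E_M\le V_\star^2$. The scheme has a single stage, and $\Lambda_M=Mv\ge V_\star^2$. Hence $Mv\to V_\star^2$ in $L^1$, which gives efficiency and the limit of the variance.

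By (12), $\Delta\to0$ in probability. The claims on $\hat V$ and $\hat\mu$ follow from
$$V_\star-\tau-\Delta\le V_\infty(\hat\mu)-\tau-\Delta\le\hat V\le\min_{\mathcal C}V_I+\Delta.$$

Write $\sqrt M(\mathcal E_M-\mathbb E[\phi(Y)])=\Sigma_1+\Sigma_2$, where the two terms are the normalized errors for $\phi_T$ and for $\phi-\phi_T$. By the bound on $M_i$ in (13), the conditional variance of $\Sigma_2$ is at most $(M/M')(\hat V+\epsilon)\tau^2/\epsilon$, which tends to $0$ in probability. So the conditional variance of $\Sigma_1$ tends to $V_\star^2$ in probability.

Given the pilot, $\Sigma_1$ is a sum of independent centered variables. Since $\hat V\le T$, each is bounded by
$$\frac{2T\sqrt M}{KM_i}\le\frac{2T(T+\epsilon)\sqrt M}{M'\epsilon}\to0 .$$
By Lindeberg's theorem, the conditional characteristic function of $\Sigma_1$ converges in probability to that of $N(0,V_\star^2)$. Taking expectations completes the proof. ∎

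For part (ii), let $N_M(B)$ be the number of evaluations made in $B\subset\mathbb R^d$, and put $B_R=\{R<|y|<R+1\}$.

**Lemma 3.** *Let a scheme be efficient at a nonzero $\phi\in C_c^\infty(\mathbb R^d)$, and let $\beta>0$. For every large enough $R$,*
$$\limsup_{M\to\infty}\mathbb E[N_M(B_R)]/M<\beta\,P(B_R).$$

*Proof.* First, $V_\star>0$. Otherwise $\phi$ would a.e. be a function of $\mu^Ty$ for some $\mu$, and having compact support it would vanish, since $m<d$.

Define probability densities with respect to $P$ by
$$\rho^\star_\mu(y)=\frac{s(\mu^Ty)}{V_\infty(\mu)},\qquad\rho_t(y)=\frac{M_{t,i}}{n_tp_{t,i}}\quad\text{on the $i$-th stratum of stage }t,$$
where $s$ is computed for the matrix $\mu$. Let $x_t=\frac12\int|\rho_t-\rho^\star_{\mu_t}|\,dP\in[0,1]$. The variance in a stratum is at least the average of $s^2$ over it. With the Cauchy–Schwarz inequality this gives
$$n_tv_t\ge\int\frac{s^2(\mu_t^Ty)}{\rho_t(y)}\,dP(y)=V_\infty(\mu_t)^2\Big(1+\int\frac{(\rho^\star_{\mu_t}-\rho_t)^2}{\rho_t}\,dP\Big)\ge V_\star^2(1+4x_t^2).$$
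Let $n_{\rm aux}=M-\sum_tn_t$ and $D_M=1-V_\star^2/\Lambda_M\in[0,1]$. Since $1-(1+4x^2)^{-1}\ge x^2/2$ on $[0,1]$,
$$\frac1M\Big(n_{\rm aux}+\sum_tn_tx_t^2\Big)\le2D_M,\qquad\text{hence}\qquad\frac1M\Big(n_{\rm aux}+\sum_tn_tx_t\Big)\le\sqrt{2D_M}.$$
Given the past, stage $t$ puts on average $n_t\int_B\rho_t\,dP$ points in a set $B$. Therefore
$$\mathbb E[N_M(B)]/M\le\sup_{\mu\in\mathcal M}\int_B\rho^\star_\mu\,dP+\mathbb E\sqrt{2D_M},$$
and the last term tends to $0$ by efficiency.

If $\phi$ is supported in $\{|y|\le R_0\}$, then $s(x)\le\|\phi\|_\infty\mathbf 1_{\{|x|\le R_0\}}$. The vector $\Theta=Y/|Y|$ is independent of $|Y|$, so
$$\int_{B_R}\rho^\star_\mu\,dP\le\frac{\|\phi\|_\infty}{V_\star}\,P(B_R)\;\mathbb P\big(|\mu^T\Theta|\le R_0/R\big).$$
The last probability does not depend on $\mu$, and it tends to $0$ as $R\to\infty$. ∎

**Proof of Theorem 5(ii).** Couple the runs on different integrands by using the same seed. If the run on $\phi'$ never visits $\{\phi\ne\phi'\}$, then the runs on $\phi$ and $\phi'$ coincide.

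Fix a nonzero $\phi_0\in C_c^\infty$ and $\delta>0$, and put $\eta_k=2^{-k}$. We construct functions $\phi_k=\phi_{k-1}+u_k$ in $C_c^\infty$, radii $R_k$ and budgets $M_k$ inductively.

*Choice of the radius.* By tightness there is $C_k\ge k$ such that, for the runs on $\phi_{k-1}$ and all $M$,
$$\mathbb P\big(\sqrt M\,|\mathcal E_M-\mathbb E[\phi_{k-1}(Y)]|>C_k\big)\le\eta_k.\tag{14}$$
Set $\beta_k=\delta^2\eta_k^3/(32C_k^2)$. Choose $R_k$ beyond the support of $\phi_{k-1}$ and so large that Lemma 3 applies to $\phi_{k-1}$ and $\beta_k$. For $k\ge2$, require also that $R_k>R_{k-1}+1$, and that the run on $\phi_{k-2}$ with budget $M_{k-1}$ leaves $\{|y|\le R_k\}$ with probability at most $\eta_k$. This is possible because that run has finitely many points.

*Choice of the budget.* Write $B=B_{R_k}$. Choose $M_k$, larger than the previous budgets, such that the run on $\phi_{k-1}$ satisfies
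$$\mathbb E[N_{M_k}(B)]\le\beta_kM_kP(B),\qquad\text{and}\qquad x:=\beta_kM_kP(B)/\eta_k\ge1.$$
Cut $B$ into $\lceil x\rceil\le2x$ disjoint open concentric shells of equal probability. One of them, $A_k$, is visited by this run with probability at most $\eta_k$. It satisfies $P(A_k)\ge\eta_k/(2\beta_kM_k)$.

*Choice of the bump.* Take a smooth function with values in $[0,1]$, compactly supported in $A_k$, with mean at least $P(A_k)/2$. Multiply it by $\delta\eta_kP(A_k)^{-1/2}$ to obtain $u_k$. Then
$$\|u_k\|_{L^2(P)}\le\delta\eta_k,\qquad\mathbb E[u_k(Y)]\ge\tfrac12\delta\eta_k\sqrt{P(A_k)}\ge2C_k/\sqrt{M_k}.$$

Let $\phi=\phi_0+\sum_ku_k$. The sum is locally finite, so $\phi$ is $C^\infty$, and $\|\phi-\phi_0\|_{L^2(P)}\le\delta$. Outside an event of probability $3\eta_k$, the run on $\phi_{k-1}$ with budget $M_k$ avoids $A_k$, stays in $\{|y|\le R_{k+1}\}$, and has normalized error at most $C_k$, by (14). It then avoids every $A_j$ with $j\ge k$, so it coincides with the run on $\phi$. All the bumps are nonnegative, so on this event
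$$\sqrt{M_k}\,\big(\mathcal E_{M_k}-\mathbb E[\phi(Y)]\big)\le C_k-\sqrt{M_k}\;\mathbb E[u_k(Y)]\le-C_k\le-k .$$
Density follows because $\phi_0$ and $\delta$ were arbitrary. ∎

**Proof of Theorem 7.** We use the following fact. Let $U,U'$ be jointly Gaussian standard vectors in $\mathbb R^m$, such that $U_j$ and $U_j'$ have correlation at least $\cos\alpha$ for each $j$. Then
$$\mathbb P\big(\mathbf 1_{S_i}(U)\ne\mathbf 1_{S_i}(U')\big)\le m\alpha.\tag{15}$$
Indeed, $(U_j,U_j')$ has the law of $(R\cos\vartheta,R\cos(\vartheta+\alpha_j))$ with $\alpha_j\le\alpha$ and $\vartheta$ uniform and independent of $R$. A given level therefore separates $U_j$ from $U_j'$ with probability at most $\alpha/\pi$, and $S_i$ involves at most $2m$ levels.

*Construction of $\mathcal C$.* Fix $T>0$, $\alpha\in(0,\pi/2)$ and an integer $k\ge2$. Let $Y,\xi,\xi'$ be independent with law $P$, and put
$$Y_+=Y\cos\alpha+\xi\sin\alpha,\qquad Y_-=Y\cos\alpha+\xi'\sin\alpha,\qquad H_l(y)=\mathbb E[h_l(Y_+)\mid Y=y].$$
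The function $H_l$ is smooth, and $\tan\alpha\,\nabla H_l(Y)=\mathbb E[h_l(Y_+)\xi\mid Y]$ has norm at most $1$. Hence
$$\Gamma:=\mathbb E\Big[\sum_{l=1}^2h_l(Y_+)h_l(Y_-)\,\xi\xi'^T\Big]=\tan^2\alpha\sum_{l=1}^2\mathbb E\big[\nabla H_l\nabla H_l^T(Y)\big]$$
is positive semidefinite, with trace at most $2$. Let $\hat\Gamma$ be the symmetric part of the empirical mean of $k^2d$ independent copies of the matrix in the first expectation. This costs $n_0=2k^2d$ evaluations.

Let $\mathcal W$ and $\mathcal W'$ be spanned by the eigenvectors of the $k$, respectively $k+m$, largest eigenvalues of $\hat\Gamma$. Let $\mathcal C$ be a net of the matrices of $\mathcal M$ with columns in $\mathcal W'$, approximating each column within an angle $\alpha$. Its size is bounded by some $J=J(k,m,\alpha)$. If $d\le k+m$, take such a net of the whole of $\mathcal M$. Then (17) below follows directly from (11) and (15), so we assume $d>k+m$.

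*Accuracy of $\hat\Gamma$.* For a unit vector $u$, the number $\frac12u^T\hat\Gamma u$ is a mean of $k^2d$ independent copies of a variable $A$ with $|A|\le\frac12(\langle u,\xi\rangle^2+\langle u,\xi'\rangle^2)$. This bound is a standard exponential variable. So $\mathbb E|A|^j\le j!$, and $\mathbb E\,e^{x(A-\mathbb EA)}\le e^{2x^2}$ for $|x|\le1/2$.

The unit sphere has a $1/4$-net of at most $9^d$ points, and the norm of a symmetric matrix is at most twice the maximum modulus of its quadratic form on this net (Vershynin 2018, Chapter 4). The exponential moment bound for a maximum, with $x=1/k$, gives
$$\mathbb E\|\hat\Gamma-\Gamma\|\le4\Big(\frac{\log(2\cdot9^d)}{k^2d\,x}+2x\Big)\le\frac{20}k.$$
The $(k+1)$-th eigenvalue of $\Gamma$ is at most $2/(k+1)$. By Weyl's inequality, every unit vector $u\perp\mathcal W$ satisfies
$$u^T\Gamma u\le\eta:=\frac2{k+1}+2\|\hat\Gamma-\Gamma\|,\qquad\text{and}\qquad\mathbb E[\eta]\le\frac{42}k.$$

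*Approximation of the criterion.* Condition on $\hat\Gamma$ and fix $\mu\in\mathcal M$. Since $Y_+$ has law $P$, (15) gives
$$\big|\nu_{i,l}(\mu)-\mathbb E[H_l(Y)\mathbf 1_{S_i}(\mu^TY)]\big|\le m\alpha.$$
Let $\mathcal U$ be the projection of the range of $\mu$ on $\mathcal W^\perp$, so that $\dim\mathcal U\le m$. Denote orthogonal projections by $\Pi$. The vector $\mu^TY$ is a function of $(\Pi_{\mathcal W}Y,\Pi_{\mathcal U}Y)$. Put $\bar H_l=\mathbb E[H_l(Y)\mid\Pi_{\mathcal W}Y]$. Apply the Gaussian Poincaré inequality, $\operatorname{Var}h\le\mathbb E|\nabla h|^2$, in the variable $\Pi_{\mathcal U}Y$, and then Jensen's inequality:
$$\mathbb E\Big[\big(\mathbb E[H_l(Y)\mid\Pi_{\mathcal W}Y,\Pi_{\mathcal U}Y]-\bar H_l\big)^2\Big]\le\mathbb E|\Pi_{\mathcal U}\nabla H_l(Y)|^2\le m\eta\cot^2\alpha.$$
Hence, for every $\mu\in\mathcal M$,
$$\big|\nu_{i,l}(\mu)-\mathbb E[\bar H_l\,\mathbf 1_{S_i}(\mu^TY)]\big|\le m\alpha+\sqrt{m\eta}\,\cot\alpha.\tag{16}$$

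There is an orthogonal matrix $O$ that is the identity on $\mathcal W$ and maps $\mathcal U$ into $\mathcal W'$. The columns of $O\mu$ lie in $\mathcal W'$. By rotation invariance, the expectation in (16) is the same for $\mu$ and $O\mu$. Apply (16) to both, and then (15) to pass from $O\mu$ to a neighbor $\mu'\in\mathcal C$. For all $i$ and $l$,
$$|\nu_{i,l}(\mu)-\nu_{i,l}(\mu')|\le3m\alpha+2\sqrt{m\eta}\,\cot\alpha.$$
By (11) and $\tilde V_I\le V_I$,
$$\Big\|\min_{\mathcal C}\tilde V_I\Big\|_2\le\min_{\mathcal M}V_I+T\sqrt{3K}\,\Big(3m\alpha+2\sqrt{42m/k}\,\cot\alpha\Big)^{1/2}.\tag{17}$$

*Choice of the parameters.* Take $\epsilon=\delta/4$, and $T$ such that $1/\ell(T)\le\delta^2/16$. Then $\tau^2\le\delta^2/16$. Choose $\alpha$, and then $k$, so that the last term of (17) is at most $\delta/4$. Finally choose $n$ so that $7KT^2\sqrt{\log(4eKJ)/n}\le\delta^2/16$. None of these choices depends on $d$ or $\phi$, and (5) gives the stated bound.

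Forming $\hat\Gamma$ takes $O(k^2d^3)$ operations. Building $\mathcal C$ from a fixed net in dimension $k+m$ and carrying out Steps 2–3 take $O(d)$ operations, with a constant depending only on $m,I,\delta,\ell$. ∎

## References

- Arandjelović, A. and Cheridito, P. (2026). On the continuity of conditional distributions and stratification for derivative pricing. arXiv:2610.32970.
- Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. *Ann. Math. Statist.* 27.
- Carpentier, A. and Munos, R. (2012). Minimax number of strata for online stratified sampling given noisy samples. arXiv:1205.4095.
- Carpentier, A. and Munos, R. (2013). Toward optimal stratification for stratified Monte-Carlo integration. *ICML*. arXiv:1303.2892.
- De, A., Mossel, E. and Neeman, J. (2021). Robust testing of low dimensional functions. *STOC*.
- Diakonikolas, I., Kane, D. M., Kontonis, V., Tzamos, C. and Zarifis, N. (2024). Agnostically learning multi-index models with queries. arXiv:2312.16616.
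- Etoré, P., Fort, G., Jourdain, B. and Moulines, E. (2011). On adaptive stratification. *Ann. Oper. Res.* 189. arXiv:0809.1135.
- Etoré, P. and Jourdain, B. (2010). Adaptive optimal allocation in stratified sampling methods. *Methodol. Comput. Appl. Probab.* 12. arXiv:0711.4514.
- Glasserman, P., Heidelberger, P. and Shahabuddin, P. (1999). Asymptotically optimal importance sampling and stratification for pricing path-dependent options. *Math. Finance* 9.
- Hesterberg, T. (1995). Weighted average importance sampling and defensive mixture distributions. *Technometrics* 37.
- Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.
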